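\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\Ob}{\mathcal O_{\mathrm b}}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\scri}{\mathscr I}

\title{Late-Time Tails of Semilinear Waves from Kirchhoff's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic expansions of Looi and Xiong for
$\Box_g\phi=a(t,x)\phi^p$ on stationary, asymptotically flat spacetimes. For
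$p=3$ we obtain the tail $2c_0t^{-2}+O(t^{-3+})$ on compact spatial sets and the
expansion in the whole forward region. For $p\geq4$ we obtain
$d\,t^{-3}+O(t^{-4+})$. The tools are Kirchhoff's formula, one estimate for the
zero-energy operator, and interpolation. No Fourier transform or resolvent
expansion is used. The argument starts from a weaker a priori decay bound than
the original one. For $p\geq4$ it also gives a global expansion and corrects the
formula for $d$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the leading late-time behavior of waves with a power
nonlinearity on a stationary, asymptotically flat background. Looi and Xiong
\cite{LX} determined this behavior, with explicit coefficients and a remainder
that is smaller by almost a full power of time. They did so by extending the
low-energy resolvent expansion of Hintz \cite{Hin22}. We prove their theorems
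directly in physical space.

The backgrounds are those of \cite[Definition 2.3]{LX}. We write $t$ for the
asymptotically retarded time called $t_*$ there. Put $\tau=1+t$ and
$\omega=x/|x|$. Let $r$ be a smooth positive function on $\R^3$ with $r=|x|$ for
$|x|\geq1$ and $r<1$ elsewhere. Let $X$ be the radial compactification of $\R^3$,
so that elements of $\CI(X)$ are smooth in $(r^{-1},\omega)$ near infinity. The
Lorentzian metric $g$ on $\R_t\times\R^3_x$ is smooth and independent of $t$, has
$g^{00}<0$, and satisfies, for some $m\in\R$,
\begin{equation}\label{metric}
 g^{00},\quad g^{0j}+\omega^j,\quad
 g^{ij}-\delta^{ij}+2mr^{-1}\omega^i\omega^j\ \in\ r^{-2}\CI(X)
 \qquad(r\geq1).
\end{equation}
We set $\tilde g(\omega)=\lim_{r\to\infty}r^2g^{00}$, $\mu=|\det g|^{1/2}$ and
$\Box_g=-\mu^{-1}\pa_\alpha(\mu g^{\alpha\beta}\pa_\beta)$.

We assume \emph{either} that $g$ is spectrally admissible in the sense of
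\cite[Definition 3.1]{LX} (mode stability and high-energy resolvent bounds),
\emph{or} that $\pa_t$ is everywhere timelike. This assumption enters only in
Lemma~\ref{lem:zero}.

A \emph{weight} $W$ is a product of real powers of $\tau$, $r$ and $\tau+r$. We
write $u=\Ob(W)$ if $|Z^Iu|\leq C_IW$ for every product $Z^I$, including the
empty one, of the vector fields $\tau\pa_t$ and $r\pa_{x^j}$. In $r\geq1$ one may
use $\tau\pa_t$, $r\pa_r$ and the rotations instead. A bound with exponent
$\gamma+$ holds with exponent $\gamma+\epsilon$ for every $\epsilon>0$. Finally,
\[
 S^\beta:=\bigl\{u:\ u=\Ob\bigl((\tau+r)^{-1}\tau^{-\beta+}\bigr)\bigr\}.
\]
Statements about functions that are singular at $t=0$ refer to the region
$t\geq1$.

\begin{problem}[Initial value problem]\label{prob}
Let $p\geq3$ be an integer, and let $\phi$ be a smooth real solution on $t\geq0$
of
\[
 \Box_g\phi=a(t,x)\phi^p,\qquad (\phi,\pa_t\phi)|_{t=0}=(u_0,u_1).
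\]
We assume that $a=\Ob(1)$ and that, for $r\geq1$ and some
$c_1,c_2,d_1\in\CI(\Sp)$,
\[
 a=a_0(t,\omega)+\Ob(r^{-1}),\qquad
 u_0=\frac{c_1}{r}+\frac{c_2}{r^2}+\Ob(r^{-3}),\qquad
 u_1=\frac{d_1}{r}+\Ob(r^{-2}).
\]
We also assume the a priori bound
\begin{equation}\label{apriori}
 \phi\in S^\delta\quad\text{for some }\delta>0 .
\end{equation}
\end{problem}

The proofs in \cite{LX} start from the sharp bound
$\phi=\Ob((\tau+r)^{-1}\tau^{-\min(2,p-2)})$, which implies \eqref{apriori}. That
bound is a hypothesis there for general data, and is quoted from the literature
for compactly supported data. We keep \eqref{apriori} as a hypothesis in both
cases, because global existence alone does not imply decay
(Appendix~\ref{app}).

We will show that the radiation field
$R(t,\omega)=\lim_{r\to\infty}r\phi(t,r\omega)$ exists and is smooth. The next
three theorems correspond to Theorems 1.2--1.4 of \cite{LX}. The first two
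include the detailed versions given in Sections 4 and 5 of that paper.

\begin{theorem}[Spatially compact asymptotics]\label{thm:compact}
Let $\phi$ be as in Problem~\ref{prob} with $p=3$, and set
\begin{equation}\label{c0}
 c_0=\frac1{4\pi}\int_\Sp\Bigl(\int_0^\infty a_0R^3\,dt-2c_2-\tilde gd_1\Bigr)
 d\omega .
\end{equation}
For $t\geq1$, for $x$ in a compact set, and for all $j$ and $\gamma$,
\[
 |\pa_t^j\pa_x^\gamma(\phi-2c_0t^{-2})|\lesssim t^{-3-j+}.
\]
\end{theorem}

Let $M_+$ be $[0,\infty]_t\times X$ with the corner $t=r=\infty$ blown up. Its
faces at infinity are null infinity $\scri^+$ (the lift of $r=\infty$), the front
face $I^+$, and $\mathcal K^+$ (the lift of $t=\infty$).

\begin{theorem}[Global asymptotics]\label{thm:global}
In the setting of Theorem~\ref{thm:compact}, we have for $t\geq1$
\begin{gather}
 w:=\phi-\frac{2c_0}{t(t+2r)}=\Ob\bigl((t+r)^{-1}t^{-2+}\bigr),\label{glob1}\\
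 R-\frac{c_0}t=\Ob(t^{-2+}),\qquad
 w-\frac1r\Bigl(R-\frac{c_0}t\Bigr)=\Ob(r^{-2}t^{-1+})\quad(r\geq1).\label{glob2}
\end{gather}
In the notation of \cite{LX},
$\phi\in\mathcal A^{((1,0),2),((2,0),3-),((2,0),3-)}(M_+)$. The leading terms are
$2c_0t^{-2}$ at $\mathcal K^+$, $2c_0t^{-2}v/(v+2)$ with $v=t/r$ at $I^+$, and
$R/r$ at $\scri^+$.
\end{theorem}

\begin{theorem}[Higher powers]\label{thm:high}
Let $\phi$ be as in Problem~\ref{prob} with $p\geq4$ and compactly supported
data. Set
\begin{equation}\label{d}
 N=\one_{p=4}\,a_0R^4-2mR,\qquad
 d=\frac1\pi\int_0^\infty\!\!\int_\Sp N\,d\omega\,dt,\qquad
 \mathbf e=\frac1\pi\int_0^\infty\!\!\int_\Sp\omega N\,d\omega\,dt .
\end{equation}
Then, for $t\geq1$,
\begin{equation}\label{high}
 \phi-\frac{d\,(t+r)-\mathbf e\cdot x}{t^2(t+2r)^2}
 =\Ob\bigl((t+r)^{-1}t^{-3+}\bigr).
\end{equation}
In particular, $|\pa_t^j\pa_x^\gamma(\phi-d\,t^{-3})|\lesssim t^{-4-j+}$ for $x$
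in a compact set and all $j$ and $\gamma$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.4]{LX} the coefficient of $t^{-3}$ is given as
$2d_X(\widehat f_0)$, a quantity defined using a time cutoff $\chi$. We show in
Section~\ref{sec:const} that
\begin{equation}\label{compare}
 d=-2d_X(\widehat f_0)
   +\frac1\pi\int_0^\infty\!\!\int_\Sp\chi'\tilde gR\,d\omega\,dt .
\end{equation}
Thus the constant stated there needs a change of sign, and an extra term that
removes its dependence on $\chi$. The extra term is zero if $\tilde g=0$ or if
$R$ vanishes on the support of $\chi'$.
\end{remark}

The proof has three ingredients.
\begin{enumerate}
\item In retarded coordinates, Kirchhoff's formula integrates $r^3$ times the
source against the kernel $2/(z(z+2r))$, where $z$ is the time lag. This kernel
is already the profile in \eqref{glob1}. We move all metric corrections into the
source and Taylor expand the kernel. This produces the tail and its coefficient,
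with the required error for $r\geq t$.
\item One estimate for the zero-energy operator extends the error bound to
$r\leq t$.
\item The theorems allow a loss of $t^\epsilon$, and \eqref{apriori} controls all
derivatives. By interpolation, it is therefore enough to bound the error itself.
We never commute the equation or differentiate Kirchhoff's formula.
\end{enumerate}
These steps replace the high- and low-energy resolvent analysis of \cite{LX}, the
model problem on the transition face, and the inverse Fourier transforms. They
also need one radiation field fewer in each case.

\subsection{Related work}
The $t^{-3}$ law for linear waves was predicted by Price \cite{Price}. Tataru
\cite{Tat} proved the upper bound on general stationary backgrounds.
Angelopoulos, Aretakis and Gajic \cite{AAG} and Hintz \cite{Hin22} found the
leading term. For power nonlinearities, tails of small spherical waves were
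computed from Duhamel's formula in \cite{SBCR}, and upper bounds on curved
backgrounds were proved in \cite{Looi,Toh}.

Two physical-space methods are closest to the present one. Luk and Oh \cite{LO}
treat a much larger class of equations, on dynamical backgrounds in all odd
space dimensions $\geq3$. They use a hierarchy of higher radiation fields, and
their remainder gains a small power of time. Gajic and Kehrberger \cite{GK} use
weighted energy hierarchies and time integrals on spacetimes that settle down to
Schwarzschild, and they treat $\phi^3$ and $\phi^4$. A profile of the form
\eqref{high} appears in their work. Both papers start from weak decay and
express the coefficients through data on $\scri^+$. Mei, Wei and Yang \cite{MWY}
obtain sharp rates for large defocusing waves on Schwarzschild, and leading
terms in spherical symmetry. Like \cite{LX}, we do not treat horizons.

The individual tools below are known. The form of Kirchhoff's formula in
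Lemma~\ref{lem:kirchhoff} goes back to Lindblad; see \cite{Lin}. Lindblad and
Schlue \cite[Section 1.1]{LS} read off from it the profile \eqref{glob1} for a
prescribed $r^{-3}$ source on Minkowski space. Poisson \cite{Poi} used the flat
Green's function to compute the tail of a weakly curved spacetime
perturbatively. The idea of pairing the flat wave operator at large $r$ with the
stationary operator at small $r$ comes from \cite{MTT,LO}, and explicit profiles
are subtracted in \cite{LO,GK}. What we add is the observation that these tools
and interpolation suffice for the theorems of \cite{LX}, with their full
remainder estimates.

\subsection{Organization}
Section~\ref{sec:prelim} contains the form of $\Box_g$, the interpolation lemma
and the radiation field. Section~\ref{sec:map} treats the flat and zero-energy
operators. Sections \ref{sec:compact}, \ref{sec:global} and \ref{sec:high} prove
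the three theorems. Appendix~\ref{app} discusses \eqref{apriori}.

\section{Preliminaries}\label{sec:prelim}

Write $P=\Box_g$, and let $P_0=-\mu^{-1}\pa_i(\mu g^{ij}\pa_j)$ be its part
without time derivatives. In $r\geq1$, the flat operator $\pa_T^2-\Delta$ with
$T=t+r$ takes, in the coordinates $(t,x)$, the form
\[
 \Box_0u=2r^{-1}\pa_t\pa_r(ru)-\Delta u .
\]
Both $\Delta$ and the spherical Laplacian $\Delta_\Sp$ are nonpositive. We fix a
smooth nondecreasing function $\chi(t)$ that equals $0$ for $t\leq1/2$ and $1$
for $t\geq1$.

\begin{lemma}\label{lem:P}
In $r\geq1$,
\begin{equation}\label{P}
 P=\Box_0-g^{00}\pa_t^2+r^{-3}B_1\pa_t+2mr^{-3}(r\pa_r)^2+r^{-4}B_2 .
\end{equation}
Here $B_j$ is an operator of order at most $j$ in $r\pa_r$ and the rotations,
with coefficients in $\CI(X)$, and $B_2$ annihilates constants.
\end{lemma}

\begin{proof}
Use an orthonormal basis of $\R^3$ whose first vector is $\omega$. Up to
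$O(r^{-2})$, the matrix $g^{-1}$ is then
$\left(\begin{smallmatrix}0&-1\\-1&1-2m/r\end{smallmatrix}\right)\oplus I_2$,
which has determinant $-1$. Hence $\mu\in1+r^{-2}\CI(X)$. Now insert
\eqref{metric} in
\[
 P=P_0-g^{00}\pa_t^2-\bigl(2g^{0j}\pa_j+\mu^{-1}\pa_j(\mu g^{0j})\bigr)\pa_t ,
\]
and use $\pa_j\omega^j=2/r$ and
$\pa_i(r^{-1}\omega^i\omega^j\pa_ju)=r^{-3}(r\pa_r)^2u$.
\end{proof}

By counting weights, $u=\Ob(W)$ implies
\begin{gather}
 P_0u=\Ob(r^{-2}W),\qquad (P-P_0)u=\Ob(r^{-1}\tau^{-1}W),\label{count1}\\
 2\pa_t\pa_r(ru)=rPu+\Ob(r^{-1}W)\qquad(r\geq1).\label{count2}
\end{gather}
Since neither $P$ nor $P-\Box_0$ has a term of order zero, we also have
\begin{equation}\label{count3}
 \pa_{t,x}u=\Ob(W)\ \text{ and }\ \Box_0u=0\text{ in }r\geq1
 \quad\Longrightarrow\quad Pu=\Ob(r^{-2}W).
\end{equation}

The next two lemmas and Proposition~\ref{prop:near} apply on either of the
regions $t\geq0$ and $t\geq1$.

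\begin{lemma}[Interpolation]\label{lem:interp}
If $u=\Ob(\tau^AW)$ for some $A\geq0$ and $|u|\lesssim\tau^{0+}W$, then
$u=\Ob(\tau^{0+}W)$.
\end{lemma}

\begin{proof}
Let $\tau_0,r_0,W_0$ be the values of $\tau,r,W$ at a point $(t_0,x_0)$. Set
$\tilde u(t',x')=u(t_0+\tau_0t',x_0+r_0x'/4)$ on $[0,1]^4$. On this cube,
$\tau,r,W$ are uniformly comparable to $\tau_0,r_0,W_0$. For $n>k$, the
Landau--Kolmogorov inequality gives
\[
 \|\tilde u\|_{C^k}\lesssim
 \|\tilde u\|_{C^0}^{1-k/n}\|\tilde u\|_{C^n}^{k/n}\lesssim\tau_0^{Ak/n+}W_0 .
\]
The left side controls $Z^Iu(t_0,x_0)$ for $|I|\leq k$, and $n$ is arbitrary.
\end{proof}

\begin{lemma}[Radiation field]\label{lem:rad}
Let $\beta\geq1$, and let $u$ and $r^2Pu$ lie in $S^\beta$. If $\beta=1$, assume
also that $\pa_r(ru)=\Ob(r^{-2})$ at the initial time. Then
$R_u=\lim_{r\to\infty}ru$ exists and is smooth, and
\[
 R_u=\Ob(\tau^{-\beta+}),\qquad ru-R_u=\Ob(r^{-1}\tau^{1-\beta+})\quad(r\geq1).
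\]
\end{lemma}

\begin{proof}
By \eqref{count2}, $\pa_t\pa_r(ru)=\Ob(r^{-2}\tau^{-\beta+})$. Integrate in $t$,
from the initial time if $\beta=1$ and from $t=\infty$ if $\beta>1$. This gives
$\pa_r(ru)=\Ob(r^{-2}\tau^{1-\beta+})$. Integrating from $r=\infty$ gives the
limit and the second estimate. In each integration, a derivative along the
direction of integration is bounded by the integrand, and the other vector
fields commute with the integral. The first estimate follows by letting
$r\to\infty$ in $ru=\Ob(\tau^{-\beta+})$.
\end{proof}

\section{Mapping properties of the flat and zero-energy operators}\label{sec:map}

\subsection{Kirchhoff's formula in retarded coordinates}
Let $d\nu=d\theta/4\pi$ be the normalized measure on $\Sp$. Fix $x=r\omega$ with
$r\geq1$. For $z>0$ and $\theta\in\Sp$, define
\begin{equation}\label{K}
 K(z)=\frac2{z(z+2r)},\qquad
 \frac1{\lambda(z,\theta)}=K(z)\,(z+r-x\cdot\theta)
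 =\frac{1-\omega\cdot\theta}{z}+\frac{1+\omega\cdot\theta}{z+2r},
\end{equation}
and put $K_j=\lambda^{-j}K$. Then, uniformly in $x$,
\begin{equation}\label{Kbounds}
 \lambda\geq\frac z2,\qquad |\pa_z^iK_j|\lesssim r^{-1}z^{-1-i-j},\qquad
 K(z)\,\nu\{\theta:\lambda\geq1\}\leq\frac2{r(1+z)} .
\end{equation}
The first two bounds are read off from \eqref{K}. For the third, recall that
$\omega\cdot\theta$ is uniformly distributed in $[-1,1]$. Thus $1/\lambda$ is
uniformly distributed in a subinterval of $(0,\infty)$ of length $2rK$, and so
$K\,\nu\{\lambda\geq1\}\leq1/(2r)$. Also $K\leq1/(rz)$.

For a continuous function $G(t,x)$ that vanishes in $r\leq1$, set
\[
 \mathcal TG(t,x)=\int_0^tK(t-s)\int_\Sp
 G\bigl(s,\lambda(t-s,\theta)\theta\bigr)\,d\nu\,ds .
\]

\begin{lemma}\label{lem:kirchhoff}
Let $u$ be smooth on $t\geq0$ and vanish in $r\leq1$. Put
$D=2r^2\pa_r(ru)|_{t=0}$. For $t>0$ and $r\geq1$,
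\begin{equation}\label{kirchhoff}
 u(t,x)=K(t)\int_\Sp D\bigl(\lambda(t,\theta)\theta\bigr)\,d\nu
        +\mathcal T(r^3\Box_0u)(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ vanishes near $t=0$. Its extension by zero is smooth in
$(T,x)$ and vanishes for $T\leq0$. Kirchhoff's formula gives
\[
 u(t,x)=\frac1{4\pi}\int_{\R^3}(\Box_0u)(t-z,y)\frac{dy}{|x-y|},
 \qquad z=|y|+|x-y|-r .
\]
Write $y=\lambda\theta$ with $\lambda=|y|$. For $\theta\ne\omega$, the lag $z$
increases from $0$ to $\infty$ with $\lambda$. Squaring $|x-y|=z+r-\lambda$ shows
that $\lambda$ is given by \eqref{K}. Moreover,
\[
 \frac{\pa z}{\pa\lambda}=1+\frac{\lambda-x\cdot\theta}{|x-y|}
 =\frac{z+r-x\cdot\theta}{|x-y|}=\frac1{\lambda K|x-y|},
 \qquad\text{so}\qquad\frac{dy}{|x-y|}=\lambda^3K\,dz\,d\theta .
\]
Hence $u=\mathcal T(r^3\Box_0u)$. In general, apply this to $\chi_\epsilon u$ with
$\chi_\epsilon(t)=\chi(t/\epsilon)$. Since
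$r^3\Box_0(\chi_\epsilon u)=\chi_\epsilon r^3\Box_0u+2\chi_\epsilon'r^2\pa_r(ru)$,
letting $\epsilon\to0$ gives \eqref{kirchhoff}.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $G$ be continuous and vanish in $r\leq1$.
\begin{enumerate}
\item[(a)] If $|G|\lesssim\tau^{-\beta+}$ with $0<\beta\leq1$, then
$|\mathcal TG|\lesssim r^{-1}\tau^{-\beta+}$.
\item[(b)] Let $k\in\{1,2\}$. Suppose that $|G|\lesssim\tau^{-k-1+}$ and that,
for $r\geq2$,
\[
 \Bigl|G-\sum_{0\leq j<k}r^{-j}G_j(t,\omega)\Bigr|\lesssim r^{-k}\tau^{-1+},
 \qquad |G_j|\lesssim\tau^{j-k-1+}.
\]
Then, for $t\geq8$,
\[
 \Bigl|\mathcal TG-\sum_{i+j<k}\int_\Sp(-\pa_z)^iK_j(t,\theta)
 \int_0^\infty s^iG_j(s,\theta)\,ds\,d\nu\Bigr|\lesssim r^{-1}t^{-k-1+}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By the last bound in \eqref{Kbounds}, the integrand in $s$ of $\mathcal TG$ is at
most $2r^{-1}(1+t-s)^{-1}\sup|G(s,\cdot)|$. This proves (a). In (b), it shows that
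the range $s\geq t/2$ contributes $O(r^{-1}t^{-k-1+})$.

For $s\leq t/2$ we have $\lambda\geq t/4\geq2$. We make three replacements, and
bound their costs by \eqref{Kbounds}. Replacing $G$ by $\sum_j\lambda^{-j}G_j$
costs
\[
 O\Bigl(r^{-1}t^{-1-k}\int_0^{t/2}(1+s)^{-1+}\,ds\Bigr)=O(r^{-1}t^{-k-1+}).
\]
Next, replace $K_j(t-s,\theta)$ by its Taylor polynomial in $s$ of degree
$k-j-1$. The remainder is $O(s^{k-j}r^{-1}t^{-1-k})$, and
$s^{k-j}|G_j|\lesssim(1+s)^{-1+}$, so the cost is the same. Finally, extend the
integrals to $s=\infty$. For the term $(i,j)$ this costs
$O(r^{-1}t^{-1-i-j}\cdot t^{i+j-k+})$.
\end{proof}

\subsection{The zero-energy operator}

\begin{lemma}\label{lem:zero}
Let $0<\alpha<1$. Every function $u(x)=\Ob(r^{-1})$ satisfies
\[
 \sup|u|\leq C_\alpha\sum_{|I|\leq2}\sup r^{2+\alpha}|Z^IP_0u| .
\]
\end{lemma}

\begin{proof}
Suppose that $\pa_t$ is timelike, so that $(g^{ij})$ is positive definite. Let
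$q=(1+|x|^2)^{-\alpha/2}$. Then $P_0q\gtrsim r^{-2-\alpha}$ near infinity, because
$-\Delta r^{-\alpha}=\alpha(1-\alpha)r^{-2-\alpha}$. The same holds near $x=0$,
which is a nondegenerate maximum of $q$ and its only critical point. For large
$A$, the function $\Theta=1-e^{-Aq}$ therefore satisfies
\[
 P_0\Theta=Ae^{-Aq}\bigl(P_0q+Ag^{ij}\pa_iq\,\pa_jq\bigr)\gtrsim r^{-2-\alpha}
 \quad\text{on }\R^3 .
\]
Both $u$ and $\Theta$ tend to zero at infinity, so the maximum principle gives
$|u|\lesssim\Theta\,\sup r^{2+\alpha}|P_0u|$.

If instead $g$ is spectrally admissible, we quote the invertibility of $P_0$ on
weighted Sobolev spaces. It is the zero-frequency case of the low-energy estimate
in \cite[Section 2]{Hin22}, which rests on \cite[Theorem 1.1]{Vas}. For
$-3/2<\ell<-1/2$ it states that
\[
 \sum_{|I|\leq2}\|r^\ell Z^Iu\|_{L^2(\R^3)}
 \leq C_\ell\sum_{|I|\leq2}\|r^{\ell+2}Z^IP_0u\|_{L^2(\R^3)}
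\]
whenever both sides are finite. Take $\ell=(\alpha-3)/2$. By Sobolev embedding on
balls of radius comparable to $r$, the left side controls $\sup r^{\alpha/2}|u|$.
The right side is bounded as claimed, since $r^{\ell-\alpha}\in L^2(\R^3)$.
\end{proof}

\begin{proposition}\label{prop:near}
Let $\beta>0$ and $w\in S^0$. If $|w|\lesssim r^{-1}\tau^{-\beta+}$ and
$r^2Pw\in S^\beta$, then $w\in S^\beta$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:interp} gives $w=\Ob(r^{-1}\tau^{-\beta+})$. By \eqref{count1},
\[
 P_0w=\Ob(r^{-3}\tau^{-\beta+})\qquad\text{and}\qquad
 P_0w=Pw-(P-P_0)w=\Ob(r^{-2}\tau^{-\beta-1+}).
\]
Hence $P_0w=\Ob(r^{-2-\alpha}\tau^{-\beta-1+\alpha+})$ for $0<\alpha<1$. Apply
Lemma~\ref{lem:zero} at each time. As $\alpha$ is arbitrarily small, we get
$|w|\lesssim\tau^{-\beta-1+}$. Together with the hypothesis, this gives
$|w|\lesssim(\tau+r)^{-1}\tau^{-\beta+}$. Now apply Lemma~\ref{lem:interp} again.
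\end{proof}

\section{Long-time asymptotics on compact spatial sets}\label{sec:compact}

In this section $p\geq3$ is arbitrary. For $p\geq4$, we define $c_0$ by
\eqref{c0} without the term $a_0R^3$.

\subsection{Reduction to the flat equation}
Let $\eta=\chi(r/2)$, which equals $0$ for $r\leq1$ and $1$ for $r\geq2$. We apply
Lemma~\ref{lem:kirchhoff} to $u=\eta\phi$. Its data term has
$D=-2c_2+O(r^{-1})$. By \eqref{P}, its source $G:=r^3\Box_0(\eta\phi)$ is
\begin{equation}\label{G}
 G=r^3a\phi^p+\pa_t\bigl(r^3g^{00}\pa_t\phi-B_1\phi\bigr)
   -2m(r\pa_r)^2\phi-r^{-1}B_2\phi\qquad(r\geq2).
\end{equation}
If $\phi\in S^\kappa$ with $\kappa>0$, then $r\phi=\Ob(\tau^{-\kappa+})$ and
$\phi=\Ob(\tau^{-\kappa-1+})$. The second bound also controls $G$ in
$1\leq r\leq2$. Therefore
\begin{equation}\label{Gbound}
 \phi\in S^\kappa\quad\Longrightarrow\quad
 |G|\lesssim\tau^{-\min(3\kappa,\kappa+1)+}
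 \quad\text{and}\quad r^2P\phi=r^2a\phi^p\in S^{3\kappa}.
\end{equation}

\begin{lemma}\label{lem:boot}
We have $\phi\in S^1$, and
\begin{equation}\label{R1}
 R=\Ob(\tau^{-1+}),\qquad r\phi=R+\Ob(r^{-1}\tau^{0+})\quad(r\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\phi\in S^\kappa$ with $\kappa>0$, and let $\beta=\min(3\kappa,1)$.
The data term in \eqref{kirchhoff} is $O(r^{-1}\tau^{-1})$ by \eqref{Kbounds}. So
\eqref{Gbound} and Proposition~\ref{prop:flat}(a) give
$|\phi|\lesssim r^{-1}\tau^{-\beta+}$ for $r\geq2$. For $r\leq2$ this bound follows
from $\phi\in S^\kappa$. By Proposition~\ref{prop:near}, $\phi\in S^\beta$.
Starting from \eqref{apriori}, we reach $S^1$ in finitely many steps. Then
Lemma~\ref{lem:rad} gives \eqref{R1}.
\end{proof}

\begin{lemma}\label{lem:match}
Let $k\in\{1,2\}$ and $\phi\in S^k$. Let $\Psi\in S^k$, defined for $t\geq1$,
satisfy $\pa_{t,x}\Psi\in S^{k+1}$ and $\Box_0\Psi=0$ in $r\geq1$. Suppose that
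\begin{equation}\label{match}
 |\phi-\Psi|\lesssim r^{-1}t^{-k-1+}\qquad\text{for }t\geq8,\ r\geq2 .
\end{equation}
Then $\phi-\Psi$ and $r^2P(\phi-\Psi)$ lie in $S^{k+1}$.
\end{lemma}

\begin{proof}
By \eqref{Gbound} and \eqref{count3}, $r^2P(\phi-\Psi)\in S^{k+1}$. The bound in
\eqref{match} also holds where $1\leq t\leq8$ or $r\leq2$, because
$\phi-\Psi\in S^k$. Apply Proposition~\ref{prop:near}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact}}
Insert \eqref{R1} in \eqref{G}. Only the nonlinearity and the $g^{00}$ term can
survive as $r\to\infty$, and we find
\begin{equation}\label{G0}
 G=G_0+\Ob(r^{-1}\tau^{-1+}),\qquad
 G_0=\one_{p=3}\,a_0R^3+\tilde g\,\pa_t^2R=\Ob(\tau^{-3+}).
\end{equation}
By this and \eqref{Gbound}, Proposition~\ref{prop:flat}(b) applies with $k=1$.
In the data term of \eqref{kirchhoff} we have $\lambda\geq t/2$, so
$D(\lambda\theta)=-2c_2(\theta)+O(t^{-1})$. Thus, for $t\geq8$ and $r\geq2$,
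\[
 \phi=K(t)\int_\Sp\Bigl(\int_0^\infty G_0\,ds-2c_2\Bigr)d\nu+O(r^{-1}t^{-2+})
     =c_0K(t)+O(r^{-1}t^{-2+}).
\]
Here we used $\int_0^\infty\pa_t^2R\,dt=-\pa_tR(0,\cdot)=-d_1$.

Let $\Psi=2c_0/(t(t+2r))$. Then $\Psi\in S^1$ and $\pa_{t,x}\Psi\in S^2$. In
$r\geq1$ we have $\Psi=2c_0/(T^2-|x|^2)$, which solves the flat wave equation.
Lemma~\ref{lem:match} gives
\begin{equation}\label{w}
 w=\phi-\frac{2c_0}{t(t+2r)}\in S^2,\qquad r^2Pw\in S^2 .
\end{equation}
On compact spatial sets, $w$ and $\Psi-2c_0t^{-2}$ are both $\Ob(t^{-3+})$. This
proves Theorem~\ref{thm:compact}.\qed

\section{Global asymptotics}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Estimate \eqref{glob1} is part of \eqref{w}. The radiation field of $w$ is
$R-c_0/t$, so \eqref{glob2} is Lemma~\ref{lem:rad} for $w$ with $\beta=2$.

It remains to restate these estimates on $M_+$. Membership in the space in the
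theorem means that $\phi$ has leading terms of orders $1,2,2$ at
$\scri^+,I^+,\mathcal K^+$, with conormal remainders of orders $2,3-,3-$. For
$t\geq1$, these faces have the defining functions
\[
 \rho_{\scri}=\frac t{t+r},\qquad\rho_I=\frac1t+\frac1r,\qquad
 \rho_{\mathcal K}=\frac r{t+r}.
\]
The fields $\tau\pa_t$ and $r\pa_{x^j}$ span the vector fields tangent to the
three faces, so $\Ob$ bounds are conormal bounds. The profile
\[
 \frac{2c_0}{t(t+2r)}=2c_0t^{-2}\frac v{v+2}
 =\rho_{\scri}\rho_I^2\rho_{\mathcal K}^2\,\frac{2c_0}{1+\rho_{\mathcal K}}
\]
belongs to the space, and has the stated leading terms at $I^+$ and
$\mathcal K^+$. By \eqref{glob1}, $w$ is conormal of orders $1,3-,3-$. Near
$\scri^+\cap I^+$ we use the coordinates $(v,t^{-1},\omega)$, in which
\eqref{glob2} reads
\[
 w=v\,w_1(t,\omega)+\Ob(v^2t^{-3+}),\qquad
 w_1=t^{-1}(R-c_0/t)=\Ob(t^{-3+}).
\]
This is the required expansion at $\scri^+$ for large $t$. For bounded $t$ it is
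given by \eqref{R1}.
\end{proof}

\section{Price's law for higher powers}\label{sec:high}

\subsection{Proof of Theorem~\ref{thm:high}}
Now $p\geq4$ and $c_2=d_1=0$, so $c_0=0$. By \eqref{w}, $\phi\in S^2$. Then
\eqref{Gbound} and Lemma~\ref{lem:rad} give $|G|\lesssim\tau^{-3+}$ and
\begin{equation}\label{R2}
 R=\Ob(\tau^{-2+}),\qquad r\phi=R+\Ob(r^{-1}\tau^{-1+}).
\end{equation}
We need one more term in the expansion of $G$. Set
$H=-\frac12(\Delta_\Sp R+\tilde g\,\pa_t^2R)$. By the definition of $G$, and by
\eqref{G0} and \eqref{R2}, we have in $r\geq2$
\[
 2\pa_r(r\pa_t\phi)=r\Delta\phi+r^{-2}G=-2r^{-2}H+\Ob(r^{-3}\tau^{-1+}).
\]
Integration from $r=\infty$ gives
\begin{equation}\label{H}
 r\pa_t\phi=\pa_tR+r^{-1}H+\Ob(r^{-2}\tau^{-1+}).
\end{equation}
The data have compact support, so \eqref{R2} and \eqref{H} show that $R$,
$\pa_tR$ and $H$ vanish at $t=0$. They also show that
\[
 r^3g^{00}\pa_t\phi-B_1\phi=\tilde g\,\pa_tR+r^{-1}J+\Ob(r^{-2}\tau^{-1+}).
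\]
Here $J$ is a linear combination of $H$, $\pa_tR$, $R$ and angular derivatives of
$R$, with coefficients in $\CI(\Sp)$. In particular, $J=\Ob(\tau^{-2+})$ and
$J|_{t=0}=0$. Hence \eqref{G} becomes
\[
 G=G_0+r^{-1}G_1+\Ob(r^{-2}\tau^{-1+}),\qquad
 G_0=\tilde g\,\pa_t^2R,\qquad G_1=N+\pa_tJ,
\]
with $N$ as in \eqref{d}. We have $G_0=\Ob(\tau^{-4+})$, $G_1=\Ob(\tau^{-2+})$, and
\[
 \int_0^\infty G_0\,ds=\int_0^\infty sG_0\,ds=0,\qquad
 \int_0^\infty G_1\,ds=\int_0^\infty N\,ds .
\]
The data term in \eqref{kirchhoff} is $O(r^{-1})$ and vanishes for large $t$,
because $\lambda\geq t/2$. So Proposition~\ref{prop:flat}(b) gives \eqref{match}
with $k=2$ and
\[
 \Psi=\int_\Sp K(t)^2\,(t+r-x\cdot\theta)\int_0^\infty N(s,\theta)\,ds\,d\nu
     =\frac{d\,(t+r)-\mathbf e\cdot x}{t^2(t+2r)^2}.
\]
The last expression is defined for all $x$, lies in $S^2$, and has
$\pa_{t,x}\Psi\in S^3$. In $r\geq1$ it is a linear combination of first
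derivatives of $(T^2-|x|^2)^{-1}$ in the coordinates $(T,x)$, so $\Box_0\Psi=0$.
Lemma~\ref{lem:match} gives \eqref{high}. Finally, $\Psi-d\,t^{-3}=\Ob(t^{-4})$
on compact spatial sets.\qed

\subsection{Comparison with the constant of Looi and Xiong}\label{sec:const}
This subsection proves \eqref{compare}, and is not needed for the theorems. In
\cite[Section 6]{LX}, one sets
\[
 \widehat f_0=\int_0^\infty P(\chi\phi)\,dt
 =r^{-3}f_3(\omega)+r^{-4}f_4(\omega)+\Ob(r^{-5}).
\]
With $\tilde c$ the solution of $-\Delta_\Sp\tilde c=f_3$ of mean zero, the
constant is
\begin{equation}\label{dX}
 d_X(\widehat f_0)=\frac m\pi\int_{\R^3}
 \bigl(\widehat f_0-P_0(\eta\tilde c/r)\bigr)\mu\,dx
 -\frac1{2\pi}\int_\Sp f_4\,d\omega .
\end{equation}
Below, $\iint$ denotes integration over $[0,\infty)\times\Sp$ with respect to
$dt\,d\omega$.

We have $\widehat f_0=P_0U$ with $U=\int_0^\infty\chi\phi\,dt$. The difference
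$\phi-R/r$ is both $\Ob(r^{-1}\tau^{-2+})$ and $\Ob(r^{-2}\tau^{-1+})$. Taking the
geometric mean, we get $U=r^{-1}\int_0^\infty\chi R\,dt+\Ob(r^{-3/2})$. By the
divergence theorem, the first integral in \eqref{dX} equals $\iint\chi R$.

Next let $V=\int_0^\infty(1-\chi)\phi\,dt$. Integrating \eqref{H} in time shows
that $V=r^{-1}V_1+r^{-2}V_2+\Ob(r^{-3})$, where
\[
 V_1=\int_0^\infty(1-\chi)R\,dt,\qquad
 V_2=\int_0^\infty(1-\chi)\int_0^tH\,ds\,dt .
\]
By the definition of $H$,
$2\int_\Sp V_2\,d\omega=-\iint(1-\chi)\tilde g\,\pa_tR=-\iint\chi'\tilde gR$.
Integrating the equation in time gives
$\widehat f_0=\int_0^\infty a\phi^p\,dt-P_0V$ for large $r$. By \eqref{P},
\[
 f_4=\one_{p=4}\int_0^\infty a_0R^4\,dt-2mV_1+(\Delta_\Sp+2)V_2 .
\]
Substitution in \eqref{dX} gives
$d_X(\widehat f_0)=-\frac1{2\pi}\iint(N-\chi'\tilde gR)$, which is
\eqref{compare}.

\begin{remark}
The sign can be checked on Minkowski space with $p=4$ and $a=1$. There, Huygens'
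principle and the positivity of the fundamental solution force $\phi\geq0$ on
compact sets at late times. This agrees with $d=\pi^{-1}\iint R^4$. The opposite
sign in \cite[Section 6.1]{LX} comes from the inverse Fourier transform of
$\sigma^2\log(\sigma+i0)$. In the convention used there, it equals $2t^{-3}$ for
$t>0$, rather than $-2t^{-3}$.
\end{remark}

\appendix
\section{The a priori decay bound}\label{app}

The sharp decay estimates that \cite{LX} takes as input are collected in
\cite[Appendix A]{LX}; see \cite{Looi,Toh} for results of this type. Whenever
those estimates hold, so does \eqref{apriori}. The following example shows that
some decay hypothesis is needed, even for compactly supported data on flat space.

\begin{proposition}
Let $g$ be the Minkowski metric with $t=T-\langle x\rangle$, where
$\langle x\rangle=(1+|x|^2)^{1/2}$, and let $p\geq3$. There is a smooth
coefficient $a$, compactly supported in $x$ and independent of $t$ for large $t$,
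for which $\Box_g\phi=a\phi^p$ has a global smooth solution with compactly
supported data that does not tend to zero on compact sets.
\end{proposition}

\begin{proof}
The metric satisfies \eqref{metric} with $m=0$ and
$g^{00}=-\langle x\rangle^{-2}$. Take nonnegative $h,u_1\in\CI_c(\R^3)$ with
$h\ne0$, and solve the linear equation $\Box_g\phi=f:=\chi(t)h(x)$ with data
$(0,u_1)$. Then $\phi$ is the sum of the retarded potentials of $f$ and of
$\delta(t)\langle x\rangle^{-2}u_1$. Both are nonnegative.

Let $x\in\operatorname{supp}h$. After a time $t_1$ that does not depend on $u_1$,
the first potential equals $(-\Delta)^{-1}h>0$. The second is positive for
$1/2\leq t\leq t_1$ if we choose $u_1=1$ on a large enough ball, and it vanishes
for large $t$. Thus $\phi>0$ on $\operatorname{supp}f$, and
$\phi=(-\Delta)^{-1}h$ there for large $t$. Take $a=f/\phi^p$, extended by zero.
\end{proof}

\begin{thebibliography}{99}

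\bibitem{AAG} Y.~Angelopoulos, S.~Aretakis and D.~Gajic,
\emph{Late-time asymptotics for the wave equation on spherically symmetric,
stationary spacetimes}, Adv. Math. \textbf{323} (2018), 529--621.

\bibitem{GK} D.~Gajic and L.~Kehrberger,
\emph{Linear and nonlinear late-time tails on dynamical black hole spacetimes via
time integrals}, arXiv:2511.23242.

\bibitem{Hin22} P.~Hintz,
\emph{A sharp version of Price's law for wave decay on asymptotically flat
spacetimes}, Comm. Math. Phys. \textbf{389} (2022), 491--542.

\bibitem{Lin} H.~Lindblad,
\emph{On the asymptotic behavior of solutions to the Einstein vacuum equations in
wave coordinates}, Comm. Math. Phys. \textbf{353} (2017), 135--184.

\bibitem{LS} H.~Lindblad and V.~Schlue,
\emph{Scattering for wave equations with sources close to the lightcone and
prescribed radiation fields}, arXiv:2303.10569.

\bibitem{Looi} S.-Z.~Looi,
\emph{Decay rates for cubic and higher order nonlinear wave equations on
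asymptotically flat spacetimes}, arXiv:2207.10280.

\bibitem{LX} S.~Looi and H.~Xiong,
\emph{Asymptotic expansions for semilinear waves on asymptotically flat
spacetimes}, arXiv:2407.08997.

\bibitem{LO} J.~Luk and S.-J.~Oh,
\emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd
space dimensions}, arXiv:2404.02220.

\bibitem{MWY} H.~Mei, D.~Wei and S.~Yang,
\emph{Sharp pointwise decay for defocusing semilinear waves on Schwarzschild
spacetime}, arXiv:2612.50348.

\bibitem{MTT} J.~Metcalfe, D.~Tataru and M.~Tohaneanu,
\emph{Price's law on nonstationary space-times}, Adv. Math. \textbf{230} (2012),
995--1028.

\bibitem{Poi} E.~Poisson,
\emph{Radiative falloff of a scalar field in a weakly curved spacetime without
symmetries}, arXiv:gr-qc/0205018.

\bibitem{Price} R.~H.~Price,
\emph{Nonspherical perturbations of relativistic gravitational collapse.~I},
Phys. Rev. D \textbf{5} (1972), 2419--2438.

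\bibitem{SBCR} N.~Szpak, P.~Bizo\'n, T.~Chmaj and A.~Rostworowski,
\emph{Linear and nonlinear tails II: exact decay rates in spherical symmetry},
arXiv:0712.0493.

\bibitem{Tat} D.~Tataru,
\emph{Local decay of waves on asymptotically flat stationary space-times},
Amer. J. Math. \textbf{135} (2013), 361--401.

\bibitem{Toh} M.~Tohaneanu,
\emph{Pointwise decay for semilinear wave equations on Kerr spacetimes},
arXiv:2108.04300.

\bibitem{Vas} A.~Vasy,
\emph{Resolvent near zero energy on Riemannian scattering (asymptotically conic)
spaces, a Lagrangian approach}, Comm. Partial Differential Equations \textbf{46}
(2021), 823--863.

\end{thebibliography}

\end{document}
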